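\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}

\title{Uniqueness, attractivity and shape of epidemic waves\\ with arbitrarily many mutating strains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a reaction-diffusion model for a pathogen with any finite number of strains, or a continuum of strains, which compete for hosts and mutate by steps. The model has no comparison principle. Assuming that the more transmissible strains also grow faster in a healthy population, we construct a norm in which differences of solutions are controlled by the linearized Fisher-KPP equation. We deduce that the travelling wave of each admissible speed is unique, and that every localized outbreak in $\R^d$ converges near its front to the minimal wave, with a logarithmic delay. Under a trade-off between growth rate and carrying capacity, the convergence is uniform in space, and virulence increases from the back of the wave to its edge. No parameter is assumed to be small.
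\end{abstract}

\section{Introduction}

A pathogen that invades a new region meets two different environments. At the edge of the epidemic almost all hosts are susceptible, and fast transmission is rewarded. Further back, susceptible hosts are scarce, and it pays to keep them alive. If transmission and virulence are linked by a trade-off \cite{Alizon}, one thus expects a wave that is led by virulent strains and leaves milder ones behind \cite{GRG}.

For a single strain, the basic model is the Fisher-KPP equation
\begin{equation}\label{KPP}
\partial_tV-\Delta V=\lambda V(1-V),\qquad x\in\R^d.
\end{equation}
It has one travelling wave for each speed $c\ge2\sqrt\lambda$ \cite{KPP}. Solutions with compactly supported data converge to the slowest wave, with a delay that is logarithmic in time \cite{Bramson,Gartner,RRR}. These results rest on the comparison principle, which is lost when strains both compete and mutate.

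\medskip

We consider a density $n(t,x,y)$ of hosts infected by a strain of virulence $y\in I$, which solves
\begin{equation}\label{model}
\partial_tn-\Delta_xn=Mn+\big(r(y)-\beta(y)\rho(t,x)\big)n,\qquad \rho(t,x)=\int_In(t,x,y)\,dy.
\end{equation}
This is the SIS model with transmission rate $\beta$ and removal rate $\beta-r$. The function $\rho$ is the prevalence, $r$ is the growth rate in a healthy population, and $K=r/\beta$ is the carrying capacity. The mutation operator $M$ is of one of two types.
\begin{description}
\item[(D)] $I=\{1,\dots,N\}$ with the counting measure, and $(Mn)_i=F_i-F_{i-1}$. Here $F_0=F_N=0$, and $F_i=b_in_{i+1}-a_in_i$ with $a_i,b_i>0$ for $0<i<N$.
\item[(C)] $I=[0,1]$, and $Mn=\partial_yF$, where $F=a\,\partial_yn+bn$ vanishes at $y=0$ and $y=1$. The functions $a>0$, $b$, $r$, $\beta$ of $y$ are smooth.
\end{description}

Griette and Raoul \cite{GR} studied the case $N=2$ with $a_1=b_1$. They constructed a wave of minimal speed and described its shape. They left open the uniqueness of the waves and the convergence of the solutions, and they pointed out the lack of results on the shape of waves with a continuous trait. Our goal is to answer these three questions for any number of strains.

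\medskip

The existence of waves and the spreading speed are now known for general non-cooperative KPP systems \cite{Gir1}; see also \cite{ACR} for waves with a continuous trait and \cite{GM} for periodic media. Uniqueness was proved by Berestycki, Jin and Silvestre \cite{BJS} and by Girardin \cite{Gir2} when all strains are equally sensitive to competition. In our notation $\beta$ is then constant, the variables separate, and the composition of the population does not change along the wave. Liouville theorems for the back of the wave are given in \cite{GG}. Convergence to the minimal wave is described in \cite{Gir2} as a very difficult problem. Related results locate the front up to a bounded error \cite{BHR}, treat cascading systems \cite{Sta}, or prove convergence for an open set of data under a spectral assumption \cite{AS}.

Our approach is to find a norm on functions of $y$ that is increased neither by competition nor by the normalized selection-mutation flow. Contraction in non-Euclidean norms is a known tool for reaction-diffusion systems \cite{AmS}, as is the compatibility of convex sets with a common diffusion rate \cite{Wei}. The new ingredient is the norm itself, which comes from the record values of a sequence of independent random variables.

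\medskip

For $\theta\ge0$, let $\Lambda(\theta)$ be the principal eigenvalue of $M+r-\theta\beta$, and $X_\theta>0$ its eigenfunction, with $\int_IX_\theta=1$. We write
\[L=M+r,\qquad \lambda=\Lambda(0),\qquad X=X_0,\qquad c_*=2\sqrt\lambda.\]
The following assumption holds in the whole paper.

\begin{ass}\label{ass}
The functions $r$ and $\beta$ are nondecreasing, $\beta>0$, and $\lambda>0$.
\end{ass}

There is no restriction on the number of strains, on the size or bias of the mutation rates, or on the strength of selection. The model of \cite{GR} has growth rates $(1,r)$ and transmission rates $(1,r/K)$ with $r>1>K>0$, so all our results apply to it for every mutation rate. We do not treat growth rates with an interior maximum, nor diffusion rates that depend on the strain.

Solutions are always classical, bounded and nonnegative, and initial data are continuous, bounded and nonnegative. A solution is \emph{entire} if it is defined for all $t\in\R$. A \emph{travelling wave} of speed $c\in\R$ and direction $e\in\mathbb S^{d-1}$ is a nonzero solution $p(x\cdot e-ct,y)$ whose prevalence $P(z)=\int_Ip(z,y)\,dy$ tends to $0$ as $z\to+\infty$. For functions of $(t,x,y)$, the symbol $|\cdot|_\infty$ denotes the supremum in $y$ only.

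The results are stated in Section~\ref{s:main} and proved in Sections~\ref{s:diff} to~\ref{s:shape}. The Appendix collects elementary estimates.

\section{Main results}\label{s:main}

The first result is our substitute for the comparison principle. It says that a perturbation of any solution grows and spreads no faster than a perturbation of the disease-free state.

\begin{thm}\label{t:diff}
For every $C_0>0$ there is $C>0$ such that any two solutions $n,\tilde n$ of \eqref{model} with initial data bounded by $C_0$ satisfy
\[|n-\tilde n|_\infty(t,\cdot)\le C\,e^{\lambda t}\,e^{t\Delta}|n_0-\tilde n_0|_\infty\qquad\text{on }\R^d,\text{ for all }t\ge0.\]
\end{thm}

The second result classifies the waves.

\begin{thm}\label{t:waves}
A travelling wave of speed $c$ exists if and only if $c\ge c_*$. Its profile $p_c$ is unique up to translation, and $\liminf_{z\to-\infty}P_c(z)>0$. With $\sigma=\frac12\big(c-\sqrt{c^2-c_*^2}\big)$, it can be normalized so that, as $z\to+\infty$,
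\[p_c(z,\cdot)\sim e^{-\sigma z}X\quad\text{if }c>c_*,\qquad p_c(z,\cdot)\sim ze^{-\sigma z}X\quad\text{if }c=c_*.\]
Moreover, every nonzero entire solution such that $\rho(t,x)\le CP_c(x\cdot e-ct)$ for some $C$ is a translate of $p_c(x\cdot e-ct,y)$.
\end{thm}

The third result describes the Cauchy problem. Let
\[m(t)=c_*t-\frac{d+2}{c_*}\ln t.\]

\begin{thm}\label{t:conv}
Let $n$ be the solution of \eqref{model} with initial datum $n_0\not\equiv0$.
\begin{description}
\item[(a)] If $n_0$ has compact support, there is a continuous function $z_\infty$ on $\mathbb S^{d-1}$ such that, for every $\ell>0$,
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{|x|\ge m(t)-\ell}\big|n(t,x,\cdot)-p_{c_*}\big(|x|-m(t)-z_\infty(x/|x|),\cdot\big)\big|_\infty=0.
\end{equation}
\item[(b)] For arbitrary $n_0$, let $V$ solve \eqref{KPP} with $V(0,\cdot)=\rho(0,\cdot)$. Suppose that $t_k\to\infty$, and that the translates of $n$ and of $V$ by $(t_k,x_k)$ converge locally uniformly. Then the first limit is a travelling wave of speed $c$ and direction $e$ if and only if the second one is.
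\end{description}
\end{thm}

The limits in (b) always exist along a subsequence. The question of which wave is selected by a given initial datum is thus reduced to the scalar equation, for which Bramson \cite{Bramson} answered it in dimension one.

Finally, we describe the shape of the waves when virulence is paid for by a lower carrying capacity. The function $\Lambda$ is continuous and decreases strictly to $-\infty$. Let $\rho^*>0$ be its zero, so that $n^*=\rho^*X_{\rho^*}$ is the endemic equilibrium.

\begin{thm}\label{t:shape}
Assume in addition that $K=r/\beta$ is nonincreasing. For every $c\ge c_*$, the prevalence $P_c$ is nonincreasing, $p_c(z,\cdot)\to n^*$ as $z\to-\infty$, and
\begin{equation}\label{TP2}
p_c(z,y)\,p_c(z',y')\ge p_c(z,y')\,p_c(z',y)\qquad\text{for }z\le z',\ y\le y'.
\end{equation}
Furthermore, \eqref{conv} holds with the supremum taken over all $x\ne0$.
\end{thm}

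Inequality \eqref{TP2} says that the ratio of any strain to any milder strain is nondecreasing towards the edge of the epidemic. The same is then true of the mean virulence. It also follows that the density of the mildest strain is nonincreasing, as was observed numerically in \cite{GR} even for large mutation rates.

\medskip

In the proofs we rescale $t$ and $x$ so that $\lambda=1$ and $c_*=2$. We denote by $B_\tau$ a Brownian motion with generator $\Delta$, started at $0$. The positive constants $C$ and $\gamma$ may change from line to line.

\section{Proof of Theorem \ref{t:diff}}\label{s:diff}

\subsection{The record norm}

For a Borel set $A\subset(0,1)$ and for $\xi\in L^\infty(0,1)$, define
\[q(A)=\exp\Big(-\int_A\frac{ds}s\Big),\qquad \phi(A)=1-q(A),\qquad \|\xi\|=\sup_{|A|>0}\frac{1}{\phi(A)}\Big|\int_A\xi\Big|.\]
The number $\phi(A)$ is the probability that one of the successive minima of a sequence of independent uniform variables falls in $A$. We only use the formula, and the fact that $q$ is multiplicative on disjoint sets.

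We differentiate $s\mapsto q(A\cap(s,1))$ and use $q((s,1))=s$. This gives
\begin{equation}\label{ident}
\phi\big(A\cap(u,1)\big)=\int_{A\cap(u,1)}\frac{ds}{q\big((s,1)\setminus A\big)},\qquad 0\le u\le1.
\end{equation}
In particular $|A|\le\phi(A)\le1$, so that
\begin{equation}\label{equiv}
\tfrac12\|\xi\|_{L^1}\le\|\xi\|\le\|\xi\|_{L^\infty}.
\end{equation}
Since $ds/s$ is invariant under dilations, we also have $|A\cap(0,l)|/l\le\phi(A\cap(0,l))\le\phi(A)$. Every nonincreasing probability density $\pi$ on $(0,1)$ is a mixture of the densities $\one_{(0,l)}/l$, and therefore satisfies
\begin{equation}\label{pi}
\int_A\pi\le\phi(A).
\end{equation}

\begin{lem}\label{l:ops}
None of the following operations increases $\|\xi\|$.
\begin{description}
\item[(i)] Replacing $\xi$ on an interval by its mean over this interval.
\item[(ii)] Replacing $\xi$ by $\xi\circ T$, where $T$ is a concave, increasing, bi-Lipschitz bijection of $[0,1]$.
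\item[(iii)] Replacing $\xi$ by $(1-\varepsilon)\xi-\varepsilon\pi\int_0^1\xi$, where $\varepsilon:(0,1)\to[0,1]$ is measurable and $\pi$ is a nonincreasing probability density.
\end{description}
\end{lem}

\begin{proof}
Let $\|\xi\|\le1$, and let $\hat\xi$ be the new function. As the operations are linear, it is enough to show that $\int_A\hat\xi\le\phi(A)$ for every $A$.

(i) Let $E=(k,l)$ be the interval and $\vartheta=|A\cap E|/|E|$. Since $q(E)=k/l$,
\[\int_A\hat\xi=(1-\vartheta)\int_{A\setminus E}\xi+\vartheta\int_{A\cup E}\xi\le1-q(A\setminus E)\Big(1-\vartheta+\vartheta\frac kl\Big).\]
The last factor equals $1-|A\cap E|/l$, which is at least $q(A\cap E)$ by \eqref{pi}.

(ii) Let $S=T^{-1}$. The function $S'$ is positive and nondecreasing, so it is a positive superposition of functions $\one_{(u,1)}$. By \eqref{ident}, applied to the set $T(A)$,
\[\int_A\hat\xi=\int_{T(A)}\xi S'\le\int_{T(A)}\frac{S'(u)\,du}{q\big((u,1)\setminus T(A)\big)}=\int_A\frac{ds}{q\big(T((s,1)\setminus A)\big)}.\]
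Concavity gives $T'(s)/T(s)\le1/s$, hence $q(T(E))\ge q(E)$ for every Borel set $E$. By \eqref{ident} again, the right side is at most $\phi(A)$.

(iii) Since $\varepsilon=\int_0^1\one_{\{\varepsilon>u\}}du$, we may assume that $\varepsilon=\one_E$. Let $\alpha_1=\int_{A\setminus E}\xi$ and $\alpha_2=\int_{A\cap E}\pi\ge0$. The integral of $\xi$ over the complement of $A\setminus E$ is at least $-1$, so $-\int_0^1\xi\le1-\alpha_1$. Using \eqref{pi}, we get
\[\int_A\hat\xi\le\alpha_1+\alpha_2(1-\alpha_1)=1-(1-\alpha_1)(1-\alpha_2)\le1-q(A\setminus E)\,q(A\cap E)=\phi(A).\qedhere\]
\end{proof}

These operations will account for mutation, growth and competition respectively.

\subsection{Mutation and growth}

We label each strain by its quantile in the distribution $X$. In case (C) we use the variable $s=\int_0^yX$. In case (D) we set $s_i=X_1+\dots+X_i$, and we identify a vector with the step function that takes its $i$-th value on $(s_{i-1},s_i)$. Functions on $I$ thus become functions on $(0,1)$, and $\int_Ih\,dy=\int_0^1(h/X)\,ds$. We define
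\[\|h\|_X=\|h/X\|,\qquad h\in C(I).\]

\begin{lem}\label{l:lin}
For all $t\ge0$ and $h\in C(I)$, we have $\|e^{tL}h\|_X\le e^t\|h\|_X$.
\end{lem}

\begin{proof}
Let $\A\xi=X^{-1}(L-1)(X\xi)$ and $J(s)=\int_0^s(1-r)\,du$. The equation $MX=(1-r)X$ shows that $J$ is the flux $F$ associated with $X$, and that $J(0)=J(1)=0$. Since $r$ is nondecreasing, $J$ is concave and nonnegative. In case (D), the flux associated with $X\xi$ is $D_i(\xi_{i+1}-\xi_i)+J(s_i)\xi_{i+1}$, where $D_i=a_iX_i$ and $D_0=D_N=0$. Hence
\begin{equation}\label{AD}
(\A\xi)_i=\frac{D_i(\xi_{i+1}-\xi_i)-D_{i-1}(\xi_i-\xi_{i-1})}{s_i-s_{i-1}}+J(s_i)\frac{\xi_{i+1}-\xi_i}{s_i-s_{i-1}}.
\end{equation}
In case (C), the same computation gives $\A\xi=(D\xi')'+J\xi'$ in the variable $s$, with $D=aX^2$. The domain of $\A$ then consists of the $C^2$ functions with $\xi'(0)=\xi'(1)=0$.

Since $e^{t\A}\xi=\lim_k(1-t\A/k)^{-k}\xi$ uniformly, it suffices to prove that
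\begin{equation}\label{diss}
\|\xi-\tau\A\xi\|\ge\|\xi\|\qquad\text{for $\tau>0$ and $\xi$ in the domain of }\A.
\end{equation}

Consider first an operator of the form \eqref{AD}, for any partition $(s_i)$ and any $D_i\ge0$ with $D_0=D_N=0$. Its first term is a nonnegative combination of the functions $\Pi_i\xi-\xi$, where $\Pi_i$ averages over $(s_{i-1},s_{i+1})$. Its second term is the right derivative at $\tau=0$ of $\Pi\big(\xi\circ(\mathrm{id}+\tau J)\big)$, where $\Pi$ averages over each cell. By Lemma~\ref{l:ops}\,(i) and (ii), the one-sided derivative of the norm at $\xi$ is nonpositive in each of these directions. This derivative is sublinear in the direction, so it is also nonpositive in the direction $\A\xi$. The convexity of $\tau\mapsto\|\xi+\tau\A\xi\|$ then gives \eqref{diss}.

In case (C), let $\A_N$ be the operator \eqref{AD} with $s_i=i/N$ and $D_i=ND(s_i)$ for $0<i<N$. Let $\xi^N_i=\xi((i-\frac12)/N)$. Then $D_i(\xi^N_{i+1}-\xi^N_i)=(D\xi')(s_i)+o(1/N)$ uniformly, and $D\xi'$ vanishes at both ends. Thus $\xi^N\to\xi$ and $\A_N\xi^N\to\A\xi$ uniformly, and \eqref{diss} passes to the limit by \eqref{equiv}.
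\end{proof}

\subsection{Competition}

To apply Lemma~\ref{l:ops}\,(iii) we need $n/X$ to be nonincreasing in $y$. Every solution acquires this property at an exponential rate.

\begin{lem}\label{l:sort}
Let $\theta\ge0$, let $n$ be a solution for $t\ge0$, and set $g=n/X_\theta$. If $\rho\ge\theta$ everywhere, then
\[g(t,x,y')\le(1+Ce^{-\gamma t})\,g(t,x,y)\qquad\text{for }t\ge1,\ y\le y'.\]
If $\rho\le\theta$ everywhere, the same holds for $y\ge y'$. The constants depend on $n$ only through an upper bound for $\rho$. In particular, if $n$ is entire, then $g$ is nonincreasing in $y$ in the first case and nondecreasing in the second.
\end{lem}

\begin{proof}
We have $\partial_tg=\Delta g+\A_\theta g+\big(\Lambda(\theta)-\beta(\rho-\theta)\big)g$, where $\A_\theta$ generates the Markov process $Y_\tau$ on $I$ described in Appendix~\ref{a:bounds}. Let $k=\lfloor t\rfloor$. We apply the Feynman-Kac formula and condition on the Brownian path. This gives $g(t,x,\cdot)=\E\big[\mathcal P\,g(t-k,x+B_k,\cdot)\big]$, where
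\[\mathcal Pf(y)=\E_y\Big[f(Y_k)\exp\int_0^k\Big(\Lambda(\theta)-\beta(Y_\tau)\big(\rho(t-\tau,x+B_\tau)-\theta\big)\Big)d\tau\ \Big|\ B\Big].\]
The operator $\mathcal P$ is a product of $k$ integral operators whose kernels lie between two positive constants independent of $B$. By Birkhoff's theorem \cite{Birkhoff}, each factor maps the nonzero nonnegative functions into a set of bounded diameter for Hilbert's projective metric, and contracts this metric by a fixed factor less than $1$. For every $f\ge0$ we therefore have
\[\frac{\mathcal Pf(y')}{\mathcal P\one(y')}\le(1+Ce^{-\gamma k})\frac{\mathcal Pf(y)}{\mathcal P\one(y)},\qquad y,y'\in I.\]
Since $\beta$ is nondecreasing, an order-preserving coupling of two copies of $Y$ shows that $\mathcal P\one$ is nonincreasing if $\rho\ge\theta$, and nondecreasing if $\rho\le\theta$. It remains to take the expectation over $B$. For an entire solution, we send the initial time to $-\infty$.
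\end{proof}

\begin{prop}\label{p:contr}
Let $n,\tilde n$ be as in Theorem~\ref{t:diff}, $h=n-\tilde n$, and $\delta(t,x)=\|h(t,x,\cdot)\|_X$. For $t\ge t_0\ge1$,
\begin{equation}\label{contr}
\delta(t)\le e^{(t-t_0)(\Delta+1)}\delta(t_0)+C\int_{t_0}^te^{-\gamma\tau}e^{(t-\tau)(\Delta+1)}|h(\tau)|_\infty\,d\tau.
\end{equation}
If $n$ and $\tilde n$ are entire, then $\delta(t)\le e^{(t-t_0)(\Delta+1)}\delta(t_0)$ for all $t\ge t_0$.
\end{prop}

\begin{proof}
With $\bar n=(n+\tilde n)/2$, we have
\begin{equation}\label{eqh}
\partial_th=\Delta h+Lh-G,\qquad G=\beta\Big(h\int_I\bar n+\bar n\int_Ih\Big).
\end{equation}
We may assume that $\bar n\not\equiv0$, so that $\bar n>0$ for $t>0$. Let $n^\sharp(y)=X(y)\max_{y'\ge y}(\bar n/X)(y')$, and define $G^\sharp$ by replacing $\bar n$ with $n^\sharp$ in $G$. Lemma~\ref{l:sort} with $\theta=0$ gives $|G-G^\sharp|_\infty\le Ce^{-\gamma t}|h|_\infty$. For small $\tau>0$, we apply Lemma~\ref{l:ops}\,(iii) with
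\[\xi=\frac hX,\qquad\varepsilon=\tau\beta\int_In^\sharp,\qquad\pi=\frac{n^\sharp}{X\int_In^\sharp},\]
and obtain $\|h-\tau G^\sharp\|_X\le\|h\|_X$.

The function $G$ is bounded and uniformly continuous for $t\ge1$. By Duhamel's formula,
\[h(t+\tau)=e^{\tau\Delta}e^{\tau L}\big(h(t)-\tau G(t)\big)+o(\tau),\]
uniformly in all variables. Lemma~\ref{l:lin} and the convexity of the norm yield
\[\delta(t+\tau)\le e^{\tau(\Delta+1)}\big(\delta(t)+C\tau e^{-\gamma t}|h(t)|_\infty\big)+o(\tau).\]
We iterate this inequality and let $\tau\to0$ to get \eqref{contr}. For entire solutions, the last term of \eqref{contr} disappears when the initial time is sent to $-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:diff}]
Let $L'f=Lf+C\int_If$, with $C\ge\sup\beta\bar n$. The propagator of $\Delta+L-\beta\int_I\bar n$ is positive and is dominated by that of $\Delta+L$. So \eqref{eqh} and Duhamel's formula give
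\[|h(t)|\le e^{(t-t_0)(\Delta+L')}|h(t_0)|,\qquad t\ge t_0\ge0.\]
Let $H(t)$ be the least constant such that $|h(t)|_\infty\le H(t)e^{t(\Delta+1)}|h(0)|_\infty$ on $\R^d$. The last estimate shows that $H$ is locally bounded. Both $e^L$ and $L'-L$ map $L^1(I)$ into $L^\infty(I)$, hence so does $e^{L'}$. With \eqref{equiv}, this gives $|h(t+1)|_\infty\le Ce^\Delta\delta(t)$. By \eqref{contr},
\[H(t+1)\le CH(1)+C\int_1^te^{-\gamma\tau}H(\tau)\,d\tau,\qquad t\ge1.\]
Gronwall's lemma shows that $H$ is bounded.
\end{proof}

\section{Proof of Theorem \ref{t:waves}}\label{s:waves}

Let $\Psi>0$ be the principal eigenfunction of the adjoint of $L$, with $\int_I\Psi X=1$. The function $U=\int_I\Psi n$ is comparable to $\rho$, and solves
\begin{equation}\label{eqU}
\partial_tU-\Delta U=(1-\Gamma)U,\qquad \Gamma=\frac\rho U\int_I\beta\Psi n,\qquad C^{-1}U\le\Gamma\le CU.
\end{equation}
For $c\ge2$, recall that $\sigma$ is the smaller root of $\sigma^2-c\sigma+1=0$. We set
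\[v=c-2\sigma,\qquad\omega_c(z)=e^{-\sigma z_+}\ \text{ if }c>2,\qquad\omega_2(z)=(1+z_+)e^{-z_+}.\]

\subsection{Entire solutions lying below a front}

\begin{prop}\label{p:rigid}
Let $c\ge2$, $z=x\cdot e-ct$, and let $n$ be an entire solution with $U\le C\omega_c(z)$. There is a constant $\alpha\ge0$ such that, as $z\to+\infty$ and uniformly in the other variables,
\begin{equation}\label{tail}
e^{\sigma z}n=\alpha X+o(1)\quad\text{if }c>2,\qquad e^zn=\alpha zX+O(1)\quad\text{if }c=2.
\end{equation}
The number $\alpha$ determines $n$, and $n$ is a function of $(z,y)$ only.
\end{prop}

\begin{proof}
\emph{Step 1: composition at the edge.} By \eqref{smooth}, $|n|_\infty\le C\omega_c(z)$. Take $\gamma$ from \eqref{gap}, and choose $\epsilon\in(0,\sigma)$ such that $k^2-ck+1<\gamma$ for $k=\sigma\pm\epsilon$. On the whole space we have $|n|_\infty\le Ce^{-(\sigma-\epsilon)z}$ and $|\beta\rho n|_\infty\le Ce^{-(\sigma+\epsilon)z}$. Moreover,
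\[e^{\tau(\Delta+1-\gamma)}e^{-k(x\cdot e-c(t-\tau))}=e^{(k^2-ck+1-\gamma)\tau}e^{-kz}.\]
We write Duhamel's formula for $n-UX$, use \eqref{gap}, and send the initial time to $-\infty$. We obtain
\[|n-UX|_\infty\le Ce^{-(\sigma+\epsilon)z}.\]

\emph{Step 2: size at the edge.} From now on we work in the frame moving at velocity $ce$. The function $w=e^{\sigma z}U$ solves
\[\partial_tw=\Delta w+v\,\partial_zw-f,\qquad 0\le f=\Gamma w\le Ce^{-\sigma|z|/2}.\]

If $c>2$, then $v>0$. Let $\psi(t)=\int_0^\infty e^{\tau(\Delta+v\partial_z)}f(t-\tau)\,d\tau$. The Green function of $-\partial_z^2-v\partial_z$ is $v^{-1}\min(1,e^{-v(z-z')})$, so $\psi$ is bounded and tends uniformly to $0$ as $z\to+\infty$. The function $w+\psi$ is a bounded entire solution of a heat equation with constant drift. It is therefore a constant $\alpha$.

If $c=2$, then $v=0$. There is a bounded solution $\psi$ of $\partial_t\psi=\Delta\psi-f$ in $\{z>0\}$, defined for all $t\in\R$, with $\psi=w$ on $\{z=0\}$. It is obtained by starting from zero at a time that tends to $-\infty$, with the barriers $\pm C(2-e^{-z/2})$. The odd extension of $w-\psi$ is an entire solution of the heat equation, bounded by $C(1+|z|)$. By the interior estimates, its second space derivatives vanish, so it equals $\alpha z$ for a constant $\alpha$.

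Together with Step 1, this proves \eqref{tail}.

\emph{Step 3: uniqueness.} Let $n$ and $\tilde n$ be two such solutions with the same $\alpha$, and let $\hat\delta=e^{\sigma z}\|n-\tilde n\|_X$. By \eqref{tail}, $S=\sup\hat\delta$ is finite. We also have $\hat\delta\le Ce^{\sigma z}$, and Proposition~\ref{p:contr} gives
\[\hat\delta(t)\le e^{\tau(\Delta+v\partial_z)}\hat\delta(t-\tau),\qquad\tau>0.\]
If $c>2$, then $\hat\delta\to0$ uniformly as $|z|\to\infty$, so the right side tends to $0$ as $\tau\to\infty$. If $c=2$, the right side is at most $e^{\tau\Delta}\min(S,Ce^z)$, which tends pointwise to $S/2$. In both cases $S=0$.

Finally, the space-time translations that preserve $z$ also preserve $\alpha$. They thus leave $n$ unchanged.
\end{proof}

\subsection{Existence and uniqueness of the waves}

\begin{proof}[Proof of Theorem \ref{t:waves}]
By \eqref{eqU} and Lemma~\ref{l:ode}, a travelling wave has speed $c\ge2$ and satisfies $U\le C\omega_c$. Its coefficient $\alpha$ is positive, because $\alpha=0$ corresponds to the zero solution. A translation by $z_0$ multiplies $\alpha$ by $e^{\sigma z_0}$. Proposition~\ref{p:rigid} therefore gives the uniqueness and the asymptotics.

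For $c\ge2$, let $V_c$ be the wave of \eqref{KPP}, which satisfies $V_c(-\infty)=1$ and $V_c\le C\omega_c$. Consider the solution with datum $V_c(x\cdot e)X(y)$. By \eqref{comp}, its function $U$ stays between two positive multiples of $V_c(x\cdot e-ct)$. A subsequence of $n(t+k,x+cke,y)$ converges to an entire solution with the same bounds. By Proposition~\ref{p:rigid}, this limit is a travelling wave, and the lower bound gives $\liminf_{z\to-\infty}P_c>0$. The last assertion of the theorem follows from Proposition~\ref{p:rigid}, since $P_c\le C\omega_c$.
\end{proof}

\section{Proof of Theorem \ref{t:conv}}\label{s:conv}

We begin with (b). By \eqref{comp}, the prevalence of the first limit lies between two positive multiples of the second limit. If one of the limits is a wave, the other is a nonzero entire solution bounded by a multiple of $\omega_c(x\cdot e-ct)$. It is then a wave by Proposition~\ref{p:rigid}, which covers \eqref{KPP} as the case $N=1$.

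For (a), we must compute the coefficient $\alpha$ of the limits of $n$ near the front. As in the scalar theory \cite{HNRR,NRR,RRR}, we compare with a heat equation with Dirichlet condition. Let $\kappa=(d+2)/2$. For $e\in\mathbb S^{d-1}$, set
\[x=2te+\zeta,\qquad z=\zeta\cdot e,\qquad w(t,\zeta)=e^zU(t,x).\]
Then
\[\partial_tw=\Delta w-\Gamma w,\qquad w\le Ce^z,\qquad0\le\Gamma\le Ce^{-z}w.\]
All the estimates below are uniform in $e$.

\subsection{Estimates ahead of the front}

\begin{lem}\label{l:outer}
For large $t$ and $z\ge0$, we have $w\le Ct^{-\kappa}(z+\ln^2t)$. There is a continuous function $\alpha>0$ on $\mathbb S^{d-1}$ such that $t^\kappa w/z\to\alpha(e)$ as $t\to\infty$, uniformly for $z\ge\ln^3t$ and $|\zeta|\le t^{2/5}$.
\end{lem}

\begin{proof}
The Dirichlet heat kernel of $\{z>0\}$ is
\begin{equation}\label{kernel}
(4\pi\tau)^{-d/2}e^{-|\zeta-\zeta'|^2/4\tau}\big(1-e^{-zz'/\tau}\big)\le Czz'\tau^{-\kappa},
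\end{equation}
and the corresponding Poisson kernel is at most $Cz\tau^{-\kappa}$.

Fix a large $t$. On the hyperplane $\{z=-\kappa\ln t\}$ we have $w\le Ct^{-\kappa}$ at all times. We apply the maximum principle and \eqref{kernel} to the right of this hyperplane. Since $w(0,\cdot)$ has compact support, we get $w(t,\zeta)\le Ct^{-\kappa}(z+\ln t)\ln t$ for $z\ge0$. We also have $w\le e^{t\Delta}w(0,\cdot)\le Ce^{-|\zeta|^2/8t}$, which we use for $|\zeta|\ge\sqrt t\ln t$. It follows that
\begin{equation}\label{small}
\sup_{z\ge0}\Gamma+\sup_{z=0}w\le Ct^{-\kappa}\ln^2t,\qquad\int_{\{z=0\}}w\le Ct^{-5/4}.
\end{equation}

For large $T$, let $w_T$ solve the Dirichlet heat equation in $\{z>0\}$ with $w_T(T,\cdot)=w(T,\cdot)$. With $\epsilon_T=CT^{-1/4}$, we have for $t\ge2T$ and $z\ge0$
\begin{equation}\label{sandwich}
e^{-\epsilon_T}w_T\le w\le w_T+\epsilon_Tzt^{-\kappa}+Ct^{-\kappa}\ln^2t.
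\end{equation}
The lower bound comes from the estimate of $\Gamma$ in \eqref{small}. In the upper bound, the second term accounts for the boundary values during $[T,t/2]$, through the Poisson kernel. The third accounts for those during $[t/2,t]$, through the maximum principle.

For a fixed $T$, \eqref{kernel} and \eqref{sandwich} give the first assertion. Next, by dominated convergence in \eqref{kernel},
\[\frac{t^\kappa w_T}z\longrightarrow\alpha_T(e)=(4\pi)^{-d/2}\int_{\{z'>0\}}z'w(T,\zeta')\,d\zeta',\]
uniformly for $z>0$ and $|\zeta|\le t^{2/5}$. The function $\alpha_T$ is continuous and positive. By \eqref{sandwich}, $e^{-\epsilon_T}\alpha_T\le\alpha_{T'}+\epsilon_{T'}$ for all large $T$ and $T'$. Hence $\alpha_T$ converges uniformly to a continuous function $\alpha\ge e^{-\epsilon_T}\alpha_T>0$. We conclude by letting $t\to\infty$ and then $T\to\infty$ in \eqref{sandwich}.
\end{proof}

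\subsection{Estimates at the front}

\begin{lem}\label{l:inner}
Let $\eta=z+\kappa\ln t=x\cdot e-m(t)$ and $R=t^{1/10}$. For large $t$, we have $U(t,x)\le C\omega_2(\eta)$ on $\R^d$. If $0<\eta<R$ and $|\zeta|\le R$, then uniformly as $t\to\infty$,
\[e^\eta U(t,x)=\big(\alpha(e)+o(1)\big)\eta+O(1).\]
\end{lem}

\begin{proof}
The upper bound is clear for $\eta\le0$, and follows from Lemma~\ref{l:outer} for $\eta\ge R$. Let $0<\eta<R$. We set
\[W_\tau=t^\kappa w(t-\tau,\zeta+B_\tau),\qquad\eta_\tau=\eta+B_\tau\cdot e,\]
and we write $\Gamma_\tau$ for the value of $\Gamma$ at the same point. Let $\tau_*$ be the first time at which $\eta_\tau\in\{0,R\}$, or $|B_\tau|=R^3$, or $\tau=R^4$. By It\^o's formula,
\begin{equation}\label{ito}
e^\eta U(t,x)=W_0=\E W_{\tau_*}-\E\int_0^{\tau_*}\Gamma_\tau W_\tau\,d\tau.
\end{equation}
The last two ways of stopping have probability at most $Ce^{-R^2/C}$. Since $W_\tau\le Ce^{\eta_\tau}\le Ce^R$, they contribute $o(1)$. On $\{\eta_{\tau_*}=0\}$ we have $W_{\tau_*}\le C$. The event $\{\eta_{\tau_*}=R\}$ has probability $\eta/R+O(e^{-R^2/C})$. On this event Lemma~\ref{l:outer} gives $W_{\tau_*}\le CR$, and also $W_{\tau_*}=(\alpha(e)+o(1))R$ if $|\zeta|\le R$.

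If we drop the last term of \eqref{ito}, we obtain the upper bound. We now use this bound at the times $t-\tau$. Since $\ln(t-\tau)=\ln t+o(1)$, it gives $\Gamma_\tau W_\tau\le C(1+\eta_\tau)^2e^{-\eta_\tau}$. The Green function of the half-line is $\min(\eta,\eta')\le\eta'$, so the last expectation in \eqref{ito} is at most $C\int_0^\infty\eta'(1+\eta')^2e^{-\eta'}d\eta'<\infty$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}\,(a)]
Let $t_k\to\infty$ and $e_k\to e$. A subsequence of $n(t_k+t,m(t_k)e_k+x,y)$ converges locally uniformly to an entire solution. For fixed $(t,x)$, these points satisfy $|\zeta|=O(\ln t_k)$ and $\eta\to x\cdot e-2t$, in the coordinates associated with $e_k$. By Lemma~\ref{l:inner}, the limit satisfies the hypothesis of Proposition~\ref{p:rigid} with $c=2$, and its coefficient is $\alpha(e)$. It is therefore $p_2(x\cdot e-2t-\ln\alpha(e),y)$.

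Set $z_\infty=\ln\alpha$. Since the sequences were arbitrary, the convergence in \eqref{conv} is uniform on the sets where $|x|-m(t)$ is bounded. Where $|x|-m(t)$ is large, both terms are small, by Lemma~\ref{l:inner} and \eqref{smooth}.
\end{proof}

\section{Proof of Theorem \ref{t:shape}}\label{s:shape}

In this section $K$ is nonincreasing. We use this through the following observation. Let $\theta\ge0$, and let $f_1,f_2\in C(I)$ be positive with $f_2/f_1$ nondecreasing. Then
\begin{equation}\label{cross}
\int_I(r-\theta\beta)f_2\le k\int_I(r-\theta\beta)f_1\qquad\text{for some }k>0.
\end{equation}
Indeed, choose $y_0\in I$ such that $K\ge\theta$ for $y<y_0$ and $K\le\theta$ for $y>y_0$. With $k=f_2(y_0)/f_1(y_0)$, we have $(r-\theta\beta)(f_2-kf_1)\le0$ on $I$.

\subsection{Behind the front}

\begin{lem}\label{l:liouville}
The only entire solution with $\inf\rho>0$ is $n^*$.
\end{lem}

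\begin{proof}
Let $\theta=\sup\rho$. Some limit of translates of $n$ is an entire solution whose prevalence attains its maximum $\theta$. For this limit, $n/X_\theta$ is nondecreasing by Lemma~\ref{l:sort}. At the maximum point, \eqref{cross} gives
\[0\le\partial_t\rho-\Delta\rho=\int_I(r-\theta\beta)n\le k\int_I(r-\theta\beta)X_\theta=k\Lambda(\theta).\]
Thus $\sup\rho\le\rho^*$. For $\theta=\inf\rho$, the same argument with $f_1=n$ and $f_2=X_\theta$ gives $\Lambda(\theta)\le0$. Hence $\rho\equiv\rho^*$. By Lemma~\ref{l:sort}, $n/X_{\rho^*}$ is then constant in $y$, so $n=n^*$.
\end{proof}

Since $\liminf_{z\to-\infty}P_c>0$, the lemma applies to every limit of translates of a wave towards $z=-\infty$. This proves that $p_c(-\infty,\cdot)=n^*$.

Now let $n_0$ have compact support. By Theorem~\ref{t:conv}\,(a) and positivity, $U$ is bounded below by a positive constant on the parabolic boundary of $\{t\ge T,\ |x|\le m(t)\}$, for $T$ large. By \eqref{eqU} and the maximum principle, the same is true in the whole set. Lemma~\ref{l:liouville} then shows that $n(t_k,x_k,\cdot)\to n^*$ whenever $t_k\to\infty$ and $m(t_k)-|x_k|\to\infty$. So \eqref{conv} holds uniformly in space.

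\subsection{Monotonicity of the waves}

By uniqueness, it is enough to construct one wave of each speed with the required properties. A nonnegative function of two ordered variables is called TP$_2$ if it satisfies \eqref{TP2}. This property is preserved by products, by pointwise limits, and by integration against a TP$_2$ kernel in either variable (the Cauchy-Binet formula, see \cite{Karlin}).

\medskip

\emph{Step 1: a linear problem.} Let $c>2$ and $C_0>\max K$. Let $\mathcal K$ be the set of continuous nonincreasing functions $\Theta$ on $\R$ such that $0\le\Theta\le\min(C_0,e^{-\sigma z})$. For $\Theta\in\mathcal K$, and with $Y$ generated by $\A_0$, define
\[p(z,y)=X(y)e^{-\sigma z}\,\E_y\exp\Big(-\int_0^\infty\beta(Y_\tau)\,\Theta(z+v\tau+B_\tau)\,d\tau\Big).\]
Since $v>0$, the integral is almost surely finite, and $0<p\le Xe^{-\sigma z}$. By the Markov property, $p$ is a continuous mild solution of
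\[\partial_z^2p+c\,\partial_zp+Lp=\beta\Theta p.\]
We integrate in $y$. The function $P=\int_Ip$ satisfies
\[P''+cP'=-Q,\qquad Q(z)=\int_I\big(r-\beta\Theta(z)\big)p(z,y)\,dy.\]
Thus $|P'|\le Ce^{-\sigma z}$, uniformly in $\Theta$. As $\sigma<c$, we deduce that
\begin{equation}\label{Pprime}
e^{cz}P'(z)=-\int_{-\infty}^ze^{cu}Q(u)\,du.
\end{equation}

The function $p$ is TP$_2$. To see this, truncate the time integral and replace it by a Riemann sum of step $\epsilon$. The expectation is then obtained from the constant $1$ by repeating three operations: a Gaussian convolution in $z$, the operator $e^{\epsilon\A_0}$ in $y$, and the multiplication by $e^{-\epsilon\beta(y)\Theta(z)}$. The first two have TP$_2$ kernels (see Appendix~\ref{a:bounds}). The multiplier is TP$_2$ because $\beta$ is nondecreasing and $\Theta$ is nonincreasing.

\medskip

\emph{Step 2: a fixed point.} The map that sends $\Theta$ to $z\mapsto\min\big(C_0,\sup_{[z,\infty)}P\big)$ takes $\mathcal K$ into itself. It is continuous for locally uniform convergence, by dominated convergence. Its image is relatively compact, by the bound on $P'$. The Schauder-Tychonoff theorem gives a fixed point $\Theta$. We show that $P=\Theta$.

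Suppose that $P$ reaches $C_0$, and let $z_1$ be the last point where it does. On $(-\infty,z_1]$ we have $\Theta=C_0$, hence $Q<0$. Then $P'(z_1)>0$ by \eqref{Pprime}, which is impossible. So $\Theta(z)=\sup_{[z,\infty)}P$ for all $z$.

Suppose next that $(z_0,z_1)$ is a component of $\{\Theta>P\}$. Since $P>0$ and $P(+\infty)=0$, the point $z_1$ is finite. The function $\Theta$ is constant on $(z_0,z_1]$, and $z_1$ is a local maximum point of $P$. Thus $P'(z_1)=0$ and $Q(z_1)\ge0$. For $z\in(z_0,z_1)$, the ratio $p(z_1,\cdot)/p(z,\cdot)$ is nondecreasing, so \eqref{cross} gives $Q(z)\ge0$. Hence $e^{cz}P'$ is nonincreasing and nonnegative on $(z_0,z_1)$. If $z_0=-\infty$, it vanishes there, because it tends to $0$ at $-\infty$. If $z_0$ is finite, it vanishes because $P(z_0)=P(z_1)$. In both cases $P=\Theta$ on $(z_0,z_1)$, a contradiction.

So $P=\Theta$ is nonincreasing and bounded. By \eqref{smooth} and parabolic regularity, $p$ is a bounded classical solution. It is a travelling wave with the required properties.

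\medskip

\emph{Step 3: the minimal speed.} For $c>2$, translate $p_c$ so that $P_c(0)=\rho^*/2$. We have $P_c\le\rho^*$, so a subsequence converges locally uniformly as $c\downarrow2$. The limit is a TP$_2$ solution of speed $2$, whose prevalence $P$ is nonincreasing and satisfies $P(0)=\rho^*/2$. Lemma~\ref{l:liouville} excludes $0<P(+\infty)<\rho^*$. The limit is thus a travelling wave, and Theorem~\ref{t:shape} is proved.\qed

\appendix
\section{Appendix}

\subsection{The mutation process and a priori bounds}\label{a:bounds}

The operator $L$ is an irreducible tridiagonal matrix or a regular Sturm-Liouville operator. Its principal eigenvalue $1$ is simple and isolated, and $e^{tL}$ has a continuous positive kernel for $t>0$. In particular, for some $\gamma>0$,
\begin{equation}\label{gap}
\Big|e^{tL}f-e^tX\int_I\Psi f\Big|_\infty\le Ce^{(1-\gamma)t}|f|_\infty,\qquad t\ge0.
\end{equation}

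The operator $\A_\theta f=X_\theta^{-1}\big(L-\theta\beta-\Lambda(\theta)\big)(X_\theta f)$ generates a birth-and-death chain in case (D), and a reflected diffusion in case (C). Its transition kernel is continuous and positive. Two independent copies of this process cannot cross without meeting. If we merge them when they meet, we obtain an order-preserving coupling. For the same reason, the transition kernel is TP$_2$, by the Karlin-McGregor formula \cite{KM}.

A local solution of \eqref{model} satisfies $0\le n\le e^{t(\Delta+L)}n_0$, so it is global. It is positive for $t>0$ unless $n_0\equiv0$. Let $V$ solve \eqref{KPP} with datum $\rho(0,\cdot)$. For $k>0$, the function $W=kV$ solves $\partial_tW-\Delta W=W-W^2/k$. We compare it with $U$, for large and for small $k$, using \eqref{eqU}. This gives
\begin{equation}\label{comp}
C^{-1}V\le U\le CV.
\end{equation}
Since $n(t)\le e^\Delta e^Ln(t-1)$ and the kernel of $e^L$ is bounded, we also have
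\begin{equation}\label{smooth}
|n(t)|_\infty\le Ce^\Delta U(t-1).
\end{equation}
Hence $n$ is bounded in terms of $\sup n_0$ only. By the parabolic estimates, it is uniformly H\"older continuous for $t\ge1$, and its translates by $(t_k,x_k)$ with $t_k\to\infty$ have a subsequence that converges locally uniformly to an entire solution.

\subsection{Decay of the wave profiles}

\begin{lem}\label{l:ode}
Let $U>0$ be a bounded solution of $U''+cU'+U=\Gamma U$ on $\R$, with $0<\Gamma\le CU$ and $U(+\infty)=0$. Then $c\ge2$ and $U\le C\omega_c$.
\end{lem}

\begin{proof}
For large $z$ we have $(e^{cz}U')'<0$, and $U'<0$ at some arbitrarily large points. If $c\le0$, this forces $U\to-\infty$. If $0<c<2$, the function $W=e^{cz/2}U$ solves $W''+(1-c^2/4-\Gamma)W=0$, and changes sign by Sturm's theorem. So $c\ge2$.

Let $\sigma'=c-\sigma\ge\sigma$. Since $U$ and $U'$ are bounded, an integration gives
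\begin{equation}\label{odeint}
(e^{\sigma z}U)'=e^{(\sigma-\sigma')z}\int_{-\infty}^ze^{\sigma'u}\,\Gamma(u)U(u)\,du>0.
\end{equation}
The function $k=-U'/U$ thus satisfies $k<\sigma$, and
\[k'=(\sigma-k)(\sigma'-k)-\Gamma\ge(\sigma-k)^2-\Gamma.\]
As $\Gamma(+\infty)=0$, it follows that $k(+\infty)=\sigma$. Hence $\Gamma U\le Ce^{-3\sigma z/2}$ for $z\ge0$. The right side of \eqref{odeint} is then bounded on $[0,\infty)$ if $c=2$, and decays exponentially if $c>2$. A last integration gives $U\le C\omega_c$.
\end{proof}

\end{document}
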